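\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\scri}{\mathscr I}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\drho}{\tfrac{d\rho}{\rho}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Strauss exponent on asymptotically Minkowski spacetimes}
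\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the small data solvability of $\Box_gu=f+|u|^p$ on
non-trapping Lorentzian scattering spaces of any dimension $n\geq3$, under the
linear hypotheses of Hintz and Vasy. We show that solvability fails when $p$ is
at most the Strauss exponent. It holds when $p$ exceeds both the Strauss
exponent and an exponent determined by the resonances at timelike infinity,
apart from a range of energy supercritical powers in dimensions $n\geq9$. The
metric need not be symmetric or close to the Minkowski metric, and null
geodesics may have conjugate points. The main ingredient is a global weighted
Strichartz estimate on spaces whose differential order changes at a frequency
depending on the distance to null infinity.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study wave equations with power non-linearities on the
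asymptotically Minkowski spaces of Baskin, Vasy and Wunsch \cite{BVW}. Hintz
and Vasy \cite[\S5]{HV} inverted the wave operator globally on these spaces,
and deduced the small data solvability of $\Box_gu=f+u^p$ for \emph{integers}
$p>1+\frac3{n-2}$, where $n$ is the spacetime dimension. Their argument uses
algebras of $L^2$-based spaces, so it needs a smooth non-linearity. On
Minkowski space, however, the dividing line between global existence and
blow-up is the Strauss exponent $p_S$, the positive root of
\[
 (n-2)p^2-np-2=0,
\]
which is less than $2$ for $n\geq6$ and tends to $1$ as $n\to\infty$. Our aim
is to reach this line on curved spacetimes, in all dimensions.

We consider real forward solutions of
\begin{equation}\label{EqPDE}
 \Box_gu=f+F(u),\qquad F(u)=c_+u_+^p+c_-u_-^p,\quad u_\pm=\max(\pm u,0),
\end{equation}
with $c_\pm\in\R$. This includes $\pm|u|^p$ and $\pm|u|^{p-1}u$. Our sign is
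such that $\Box_g=\pa_t^2-\Delta$ on Minkowski space. Throughout we assume the
hypotheses of \cite[Theorem~5.3]{HV} in their weakest form; the terminology is
recalled below.
\begin{itemize}
\item[(H)] $(M,g)$ is a non-trapping Lorentzian scattering space of dimension
$n\geq3$, $\drho$ is timelike near $\ol{C_+}\cup\ol{C_-}$, and the resolvents
$\cR_{C_\pm}(\sigma)$ have no poles in $\im\sigma\geq0$.
\end{itemize}
Let $\ell\in(0,1]$ be the supremum of those $l<1$ for which there are no poles
in $\im\sigma\geq-l$, and put
\[
 p_c=\max\Bigl(p_S,\ 1+\frac4{n-2+2\ell}\Bigr).
\]
Thus $p_c=p_S$ exactly when $\ell\geq1/p_S$. Our results are as follows.
\begin{enumerate}
\item \emph{Existence.} Let $p>p_c$. Suppose that $n\leq8$, or that
$p\leq1+\frac4{n-3}$, or that $F$ is a polynomial. Then \eqref{EqPDE} has a
unique global forward solution for every sufficiently small smooth $f$ with
support in a given compact set. See Theorem~\ref{ThmExist}, which also gives
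the decay of $u$ and allows more general $f$ and $p$.
\item \emph{Non-existence.} Let $1<p\leq p_S$ and $F(u)=|u|^p$. On every space
satisfying (H) there are arbitrarily small smooth $f$, with a fixed compact
support, for which \eqref{EqPDE} has no global forward solution, even in the
sense of distributions. See Theorem~\ref{ThmBlowup}.
\item \emph{Resonances.} The second entry in $p_c$ cannot be dropped. For
$n=4$, where $p_S=1+\sqrt2$ and $p_c<3$, there are spaces satisfying (H) on
which non-existence extends arbitrarily close to $p=3$. See
Proposition~\ref{PropExample}.
\end{enumerate}
Hence $p_S$ is the critical exponent whenever $\ell\geq1/p_S$. Minkowski space
has $\ell=\min(1,\frac{n-2}2)>1/p_S$. So this covers every non-trapping metric
whose behavior at $\pa M$ is Minkowskian or close to it, however large the
perturbation is in the interior. Even for integer powers, (1) adds the case
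$n=3$, $p=4$ to \cite[Theorem~5.14]{HV}.

We leave three questions open. When $\ell<1/p_S$, we do not decide the range
$p_S<p\leq p_c$ in general. For $n\geq9$ and non-polynomial $F$, we miss a
bounded range of energy supercritical powers. Finally, unlike \cite{HV}, we
require $f$ to be supported in the causal future of a compact set.

We next recall the setting from \cite[\S5.1]{HV}. The manifold $M$ is compact,
with boundary defining function $\rho$, and $\wh g=\rho^2g$ is a b-metric of
signature $(1,n-1)$. There is a function $v\in C^\infty(M)$, with $dv$ and
$d\rho$ independent at $S=\{v=\rho=0\}$, such that on $\pa M$ the vector field
$\rho\pa_\rho$ is timelike where $v>0$ and spacelike where $v<0$. Near $S$,
\begin{equation}\label{EqMetric}
 \wh g=v\frac{d\rho^2}{\rho^2}-\frac{d\rho}\rho\,(dv+v\beta_1+\rho\beta_2)-\wt h.
\end{equation}
Here products are symmetric, the $\beta_j$ are smooth one-forms, and $\wt h$ is
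a smooth symmetric 2-cotensor which is positive definite on $TS$. Non-trapping
means that $\{v>0\}\cap\pa M$ is the disjoint union of two caps $C_\pm$, with
boundaries $S_\pm$, and that every null-bicharacteristic of $\wh g$ in
${}^{\mathrm b}T^*M\setminus o$, including those over $\pa M$, tends to $S_-$
in the past and to $S_+$ in the future. The operator
\[
 L=\rho^{-(n+2)/2}\Box_g\rho^{(n-2)/2}
\]
differs from $\Box_{\wh g}$ by a real function in $C^\infty(M)$. Let $N(L)$ be
its normal operator and $\wh L(\sigma)=\rho^{-i\sigma}N(L)\rho^{i\sigma}$. On
each cap, $\wh L(\sigma)$ is a conjugate of an asymptotically hyperbolic
Laplace type operator, up to a power of $v$. Its resolvent gives a meromorphic
family of right inverses of $\wh L(\sigma)$; on the future cap this is
\[
 \cR_{C_+}(\sigma)\colon\dot C^\infty(\ol{C_+})\to v^{-i\sigma}C^\infty(\ol{C_+}),
\]
see \cite[\S7]{BVW} and \cite{Va}. The poles are the \emph{resonances}.

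Let us explain how the exponents arise. For $w=\rho^{-(n-2)/2}u$, equation
\eqref{EqPDE} becomes
\begin{equation}\label{EqConj}
 Lw=\wt f+\rho^{-\kappa}F(w),\qquad \kappa=2-\tfrac12(n-2)(p-1),\quad
 \wt f=\rho^{-(n+2)/2}f.
\end{equation}
After blowing up $S_+$, the region of interest resembles a static patch of de
Sitter space, with time $t\approx\log(v/\rho)$ and with null infinity $v=0$ as
its horizon. Since $\rho\sim ve^{-t}$, a decay rate $w=O(e^{-rt})$ is preserved
by the non-linearity if $r\geq\kappa/(p-1)$. The linear theory requires
$r<\ell$, and also $r<1-\kappa$ because of the singular factor $v^{-\kappa}$.
These conditions are compatible exactly when $p>p_c$.

On Minkowski space, the conjecture of Strauss \cite{St} has a long history.
John \cite{Jo} and Glassey \cite{Gl} treated $n=4$ and $n=3$. Blow-up for
$p<p_S$ in higher dimensions is due to Sideris \cite{Si}, and for $p=p_S$ to
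Schaeffer \cite{Sc}, Yordanov and Zhang \cite{YZ} and Zhou \cite{Zh}. Georgiev,
Lindblad and Sogge \cite{GLS} proved existence for
$p_S<p\leq\frac{n+2}{n-2}$, and Tataru \cite{Ta} gave a proof using hyperbolic
space. For larger $p$ see Lindblad and Sogge \cite{LS} and Shao and Wang
\cite{ShW}; some energy supercritical powers remain open there for $n\geq11$.

On curved backgrounds, existence for $p>p_S$ was proved for $n=4,5$ in the
works of Sogge and Wang \cite{SW}, Wang and Yu \cite{WY}, Lindblad, Metcalfe,
Sogge, Tohaneanu and Wang \cite{LMSTW}, and Metcalfe and Wang \cite{MW}. See
\cite{AMW} for a recent account, and \cite{Hi} for integer powers on Kerr
spacetimes. These works allow stationary metrics and, in part, trapping, which
our class does not. Our class in turn allows large deviations from the
Minkowski metric throughout timelike infinity. Their proofs use Sobolev
embedding on spheres, which costs more derivatives than $|u|^p$ has when $n$ is
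large. We know of no earlier proof, without symmetry, that reaches $p_S$ for
curved asymptotically Minkowski metrics with $n\geq6$. Blow-up on static
asymptotically Euclidean backgrounds was studied by Wakasa and Yordanov
\cite{WaY} and Liu and Wang \cite{LW}.

Our main technical tool is the weighted Strichartz estimate of
Theorem~\ref{ThmLinear}. Close to null infinity it is a variable coefficient
version of the estimate of \cite{GLS}, and we use a dyadic decomposition in
their spirit. We work in a conformal compactification, as in \cite{Ch}, and our
rescaling is that of the edge structure of \cite{HV2}. The new difficulty is
that a wave may leave the vicinity of null infinity, cross the interior, and
refocus, so that no global dispersive estimate is available. We compensate with
extra regularity below a certain frequency, see \eqref{EqWeight}. The total
number of derivatives needed near $p_S$ is $3/(p+1)$. This can exceed $p$, but
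it is less than $3/2$, which is the threshold in the theorem of Bourdaud and
Meyer \cite{BM} on the map $w\mapsto|w|$. For non-existence we adapt the test
function method of \cite{YZ,Zh} and of Ikeda, Sobajima and Wakasa \cite{ISW}.
At $p=p_S$, the absence of resonances in the upper half plane supplies the
required positive solution.

The paper is organized as follows. In \S\ref{SecLinear} we prove the linear
estimate. In \S\ref{SecSemi} we study the action of $F$ on our spaces and solve
\eqref{EqPDE}. In \S\ref{SecBlowup} we prove non-existence.

\section{The linear framework}\label{SecLinear}

The interior $M^\circ$ is globally hyperbolic \cite[\S5.1]{HV}; let $E$ be the
forward solution operator of $L$. We fix a compact set $K\subset M^\circ$ and
write $J$ for its causal future. We also fix
\[
 2<q<q_c=\frac{2n}{n-2},\qquad \delta=\frac12-\frac1q,\qquad\theta=(n-2)\delta,
\]
so that $n\delta<1$. Integrals are taken with respect to the volume density of
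$\wh g$, for which $L$ is formally self-adjoint.

\subsection{Geometry near null infinity}

Near $S_+$ we use coordinates $(\rho,v,y)$, and we put $s=v/\rho$,
$\mu=|v|+\rho$ and $\omega=\rho\,ds=dv-v\drho$. The form \eqref{EqMetric} is
unchanged if $v$ is replaced by $v+A\rho$. The dual metric satisfies
\begin{equation}\label{EqDual}
 \wh G(dv,dv)=-4v+O(\mu^2),\quad \wh G(dv,\drho)=-2+O(\mu),\quad
 \wh G(dv,dy)=O(\mu),
\end{equation}
hence $\wh G(\omega,\omega)=O(\mu^2)$. Call a timelike covector future timelike
if it is positive on future directed causal vectors; $-\drho$ is one near
$\ol{C_+}$. By \eqref{EqDual} there is $B_0$ such that, for small $\mu$,
\begin{equation}\label{EqTimelike}
 \omega-B\mu^2\drho\ \text{ is future timelike, with square }\geq\mu^2,
 \text{ for all }B\geq B_0.
\end{equation}
In particular, along future causal curves near $S_+$,
\begin{equation}\label{EqCausal}
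 d\rho<0,\qquad ds\geq B_0(1+|s|)^2\,d\rho.
\end{equation}

\begin{lemma}\label{LemmaTime}
After replacing $v$ by $v+A\rho$, we have $v\geq100\rho$ on $J$, and
$\ol J\cap\pa M\subset\ol{C_+}$. There is a function $t$, with $dt$ future
timelike on $J$ and on $\{v\geq\rho\}$ near $\ol{C_+}$, which outside a compact
subset of $M^\circ$ has the form $t=-\log\rho+\phi(v)$. Here $\phi$ is smooth
on $(0,\infty)$, and $\phi(v)=\log v-Bv$ for small $v$.
\end{lemma}
\begin{proof}
By the proof of \cite[Theorem~5.3]{HV}, with time reversed, $\ol{C_+}$ has
arbitrarily small neighborhoods $\cN$ such that $\cN\cap M^\circ$ is the future
of a Cauchy surface. Then $J\setminus\cN$ is compact in $M^\circ$. Choose $\cN$
disjoint from $K$ and so small that \eqref{EqCausal} holds and $B_0\mu<1/2$ on
$\cN\cap\{v\leq0\}$. In this set, $(1+|s|)^{-1}-B_0\rho$ increases along future
causal curves and is at least $\rho/(2\mu)$. A causal curve from $K$ enters the
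set either through $v=0$ or through the compact set $J\cap\pa\cN$. Hence $s$ is
bounded below on $J$, which gives the first statement.

For the new $v$, large $B$ and small $v\geq\rho$, the covector
$d(\log s-Bv)=(v^{-1}-B)\omega-Bv\drho$ is future timelike by
\eqref{EqTimelike}. Choose $\phi$ constant outside this range of $v$, with
$0\leq\phi'\leq v^{-1}-B$ inside it. Then $d(-\log\rho+\phi(v))$ is a convex
combination of future timelike covectors. Finally let $\mathsf T$ be a Cauchy
temporal function on $M^\circ$ \cite{BS}. Cut off $-\log\rho+\phi(v)$ on a
compact part of $J$, and add a large multiple of a non-decreasing function of
$\mathsf T$ which is strictly increasing on that part and vanishes for large
$\mathsf T$.
\end{proof}

Thus $\rho\sim ve^{-t}$ on $J$. We cover $J$ by finitely many charts, called
\emph{standard}: $(t,v,y)$ near $S_+$, $t$ and coordinates on $\pa M$ near the
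rest of $C_+$, and arbitrary coordinates on a compact set. The symbol $\pa$
denotes derivatives in these charts. Near $S_+$ we have
$\omega=v(dt+B\,dv)$ and $v\drho=dv-\omega$. So by \eqref{EqMetric}, the
coefficients of $\wh g$ and $L$ are smooth functions of $(e^{-t},v,y)$ up to
\emph{null infinity} $\scri=\{v=0\}$. There $\wh g$ is non-degenerate, $dt$ is
timelike, and $-dv$ is future null. We extend the coefficients smoothly across
$\scri$. Causal curves cross $\scri$ only outwards, so the extension does not
affect forward solutions in $v>0$. Sobolev spaces up to $\scri$ are spaces of
restrictions.

The usual local theory therefore applies on slabs $\{k\leq t\leq k+T\}$, with
constants independent of $k$. For forcing supported in $t\geq k$, the energy
estimates \cite[Chapter~23]{Ho} and the Strichartz estimates \cite{Ka,MSS}
state that
\begin{equation}\label{EqEnergy}
 E\colon H^{j-1}\to H^j\quad(j\in\R),\qquad
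 E\colon L^{q_c'}+H^{-1/2}\to L^{q_c}\cap H^{1/2}.
\end{equation}
Complex interpolation between these gives, for every $\gamma\in\R$,
\begin{equation}\label{EqStrich}
 E\colon W^{\gamma-1+n\delta,q'}+H^{\gamma-1+n\delta/2}\to
 W^{\gamma,q}\cap H^{\gamma+n\delta/2}.
\end{equation}
In particular $E\colon L^{q'}\to L^q$. The same estimates hold on compact
subsets of any globally hyperbolic spacetime, uniformly for compact families of
smooth coefficients.

For long times near $\scri$ we use a second family of charts. Given $a>0$,
$0<\rho'\les a$ and $y_0\in S_+$, define $(U,V,Y)$ by
\begin{equation}\label{EqChart}
 \rho=\rho'V,\qquad v=aUV,\qquad y=y_0+a^{1/2}Y,
\end{equation}
where the coordinates $y$ are orthonormal for $\wt h|_{TS_+}$ at $y_0$. We
extend the coefficients in \eqref{EqMetric} and the potential in $L$ smoothly
to $\rho<0$.

\begin{lemma}\label{LemmaFlat}
On any fixed bounded set of $(U,V,Y)$, and for small $a$,
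\[
 a^{-1}\wh g=-dU\,dV-|dY|^2+O(a^{1/2})\quad\text{in }C^\infty.
\]
This metric and $aL$ depend smoothly on $\rho'$ up to $\rho'=0$.
\end{lemma}
\begin{proof}
We have $v\frac{d\rho^2}{\rho^2}-\drho\,dv=-a\,dU\,dV$, $v\drho=aU\,dV$ and
$d\rho=\rho'\,dV$. Smooth one-forms on $M$ pull back to $O(a^{1/2})$, and
$\wt h$ pulls back to $a|dY|^2+O(a^{3/2})$.
\end{proof}

In these charts $U$ increases and $V$ decreases to the future, and
$\scri=\{V=0\}$.

\begin{lemma}\label{LemmaEscape}
For each $v_1>0$ there is $T$ such that every future directed null geodesic
through a point of $J\cap\{v\geq v_1\}$ crosses $\scri$ before $t$ has
increased by $T$. The same holds for the limiting metric at $e^{-t}=0$.
\end{lemma}
\begin{proof}
We may take $v_1$ small. The set $\ol J\cap\{v\geq v_1\}$ is compact in $M$ and
disjoint from $S_\pm$. By non-trapping and compactness, the geodesic reaches a
point with $v=v_1$ and $\dot v\leq0$ after a bounded increase of $t$. Use
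\eqref{EqChart} with $a=v_1$ and with $U=V=1$ at this point. There
$\dot U+\dot V\leq0$, and the tangent vector is future null. By
Lemma~\ref{LemmaFlat} the geodesic is close to a straight line on which
$-\dot V$ is comparable to the speed. It thus crosses $V=0$ while $U\sim1$.
\end{proof}

We use the global theory of \cite{HV} only for smooth forcing. Let
$\Hb^{j,l,N}$ consist of the elements of $\rho^l\Hb^j(M)$ which remain in that
space under up to $N$ b-vector fields tangent to $S_+$. Near $S_+$ these vector
fields are spanned by $\rho\pa_\rho$, $v\pa_v$, $\rho\pa_v$, $\pa_y$. By
Theorems~5.3 and~5.4 of \cite{HV} and the paragraph after them, on
distributions supported in $J$,
\begin{equation}\label{EqHV}
 E\colon\Hb^{j-1,l,N}\to\Hb^{j,l,N}\qquad\text{if }0\leq l<\ell,\quad j+l<1/2.
\end{equation}

\begin{lemma}\label{LemmaSmooth}
Let $0\leq l<\ell$ and $\eps>0$. If $G$ is smooth up to $\scri$ and supported
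in $J\cap\{|t-k|\leq1\}$, then for each $\beta$ there is $N$ such that
\[
 |\pa^\beta EG|\les v^{-|\beta|-\eps}e^{-l(t-k)}\|G\|_{C^N}.
\]
\end{lemma}
\begin{proof}
We may assume $\eps<1-l$. Put $j=\frac12-l-\eps\in(-\frac12,\frac12)$. The
b-vector fields tangent to $S_+$ have bounded coefficients, with all
derivatives, in the standard charts. Also $0\leq v\les e^k\rho\les1$ on
$\supp G$. Since $1-j>\frac12$, Sobolev embedding in $v$ and duality give
\[
 \|G\|^2_{\Hb^{j-1,l,N}}\les\|G\|_{C^N}^2
 \int_0^{Ce^{-k}}(e^k\rho)^2\rho^{-2l}\,\frac{d\rho}\rho
 \les e^{2lk}\|G\|_{C^N}^2.
\]
Apply \eqref{EqHV}. Then rescale a box $v\sim m$, $\rho\sim\rho_0\les m$ to
unit size. The $H^{-1}$ norm of a function $w$ on the rescaled box is
$\les\rho_0^lm^{j-1/2}\|w\|_{\rho^l\Hb^j}$. For $j\geq0$ this is Hardy's
inequality in $v$, and for $j<0$ it follows by rescaling test functions. The
same bound holds for the derivatives $\rho\pa_\rho$, $v\pa_v$, $\pa_y$ of $EG$.
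As $\rho_0^lm^{j-1/2}\sim e^{-lt}m^{-\eps}$, Sobolev embedding on the box
finishes the proof.
\end{proof}

\subsection{Function spaces}

Cover $J$ by \emph{cells} $Q$. Each cell lies in one standard chart and in a
set $\{m/2<v<2m,\ |t-k|<1\}$, with $m\les1$ dyadic and $k\in\mathbb Z$, and
each pair $(m,k)$ occurs boundedly often. Let $\chi_Q$ be a subordinate
partition of unity with $\pa^\beta\chi_Q=O(m^{-|\beta|})$. Let $\wt\chi_Q$ be a
slightly larger cutoff of the same kind, equal to $1$ on $\supp\chi_Q$. For
$\Lambda=1,2,4,\ldots$, let $P_\Lambda$ be the Littlewood--Paley projection in
the chart to frequencies $\sim\Lambda/m$, or $\les1/m$ if $\Lambda=1$. Fix
$\gamma\geq2/q$ and put
\begin{equation}\label{EqWeight}
 \Omega_m(\Lambda)=\Lambda^\gamma\min(\Lambda,m^{-1})^{1/q}.
\end{equation}

\begin{definition}
Let $\|w\|_{Q,q}=\sup_\Lambda\Omega_m(\Lambda)\|P_\Lambda(\chi_Qw)\|_{L^q}$.
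Define $\|w\|_{Q,q'}$ in the same way, with the same weight and with $L^{q'}$
in place of $L^q$. The spaces $\cX^{r,\alpha}$ and $\cY^{r,\alpha}$ consist of
the functions supported in $J$ with finite norms
\[
 \|w\|_{\cX^{r,\alpha}}=\sup_Qe^{rk}m^{\alpha-1/q}\|w\|_{Q,q},\qquad
 \|f\|_{\cY^{r,\alpha}}=\sup_Qe^{rk}m^{\alpha-1/q'}\|f\|_{Q,q'}.
\]
\end{definition}

Cells have volume $\sim m$, so these norms measure the size
$e^{-rt}v^{-\alpha}$ in an averaged sense. Note that
$\Lambda^{-\gamma}\Omega_m(\Lambda)$ increases while
$\Lambda^{-\gamma-1/q}\Omega_m(\Lambda)$ decreases. Hence the cell norms are
real interpolation norms between a Lebesgue space and a Sobolev space based on
$m\pa$. They are therefore uniformly stable under changes of standard chart,
under $m\mapsto2m$, and under multiplication by functions whose
$m\pa$-derivatives are bounded. Moreover,
\begin{equation}\label{EqEmbed}
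 \|w\|_{Q,q}\les m^{1/q}\|w\|_{W^{\gamma,q}}.
\end{equation}
Indeed, as $\gamma>1/q$, the part of $w$ with frequencies $\les1/m$ is bounded
in $L^\infty_vL^q$ together with its $m\pa$-derivatives. The rest contributes
$O((m/\Lambda)^\gamma)$ to $\|P_\Lambda(\chi_Qw)\|_{L^q}$, and
$\Omega_m(\Lambda)(m/\Lambda)^\gamma\leq m^{\gamma-1/q}\les m^{1/q}$.

\subsection{Estimates near null infinity}

We now take two cells $Q,Q'$, with parameters $(m,k)$ and $(m',k')$, and put
\[
 a=m'e^{k-k'}.
\]
Along causal curves $t$ increases, and near $\ol{C_+}$ also $\rho$ decreases.
So forcing supported in $\supp\wt\chi_{Q'}$ influences $Q$ only if
$a\gtrsim\max(m,m')$, which we assume. Below we choose a small constant $c_1$,
then $a_0\ll c_1$, and then $m_0\ll c_1a_0$. We write $H^j_a$ for $H^j$ with
$\pa$ replaced by $a\pa$.

\begin{lemma}\label{LemmaNear}
Suppose $m'<m_0$ and $a\leq a_0$, and let $\supp G\subset\supp\wt\chi_{Q'}$.
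Then
\begin{align}
 \|\chi_QEG\|_{L^q}&\les(mm')^{1/q}a^{-\theta}\|G\|_{L^{q'}},\label{EqNearQ}\\
 \|EG\|_{H^j_a(|t-k|<1)}&\les\|G\|_{H^{j-1}_{m'}},\qquad j\in\N_0.\label{EqNearTwo}
\end{align}
\end{lemma}
\begin{proof}
Use \eqref{EqChart} with this $a$ and with $\rho'=m'e^{-k'}$. Then
$U\sim e^{t-k}$, so that, with absolute constants,
\[
 U\sim m'/a,\ \ V\sim1\ \text{ on }\supp G,\qquad
 U\sim1,\ \ V\sim m/a\ \text{ on }Q.
\]
Causal curves from $\supp G$ to $\{t<k+1\}$ stay in $0<U,V\les1$. By
Lemma~\ref{LemmaFlat}, $Y$ changes by $O(1)$ along them. We may thus decompose
$G$ into pieces supported in unit cubes in $Y$, and sum the results using
$q'\leq2\leq q$. This reduces matters to a fixed bounded set with a nearly flat
metric. There $E=aE_a$, where $E_a$ is the forward solution operator of $aL$,
and the volume density is $\sim a^{n/2}\,dU\,dV\,dY$. Since
$1-n\delta-2/q=-\theta$, estimate \eqref{EqNearQ} is equivalent to
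\begin{equation}\label{EqSlab}
 \|\chi_QE_aG\|_{L^q}\les(m/a)^{1/q}(m'/a)^{1/q}\|G\|_{L^{q'}}
\end{equation}
for the measure $dU\,dV\,dY$. If $m,m'\geq c_1a$, this follows from
\eqref{EqStrich}.

Otherwise, for $z\in Q$ and $z'\in\supp G$, we have $U-U'\gtrsim1$ if
$m'<c_1a$, and $V'-V\gtrsim1$ if $m<c_1a$. Away from the diagonal, Hadamard's
construction \cite[Chapter~2]{BGP} expresses the kernel of $E_a$ as
\begin{equation}\label{EqHadamard}
 \int_\R e^{i\tau\Gamma(z,z')}b(z,z',\tau)\,d\tau,\qquad b\in S^{(n-4)/2},
\end{equation}
with uniform bounds. Here $\Gamma$ is the squared geodesic distance, so
\[
 \Gamma=(U-U')(V'-V)-|Y-Y'|^2+O(a^{1/2})\quad\text{in }C^\infty.
\]
Freeze one coordinate of $z$ and one of $z'$, as in the table below, and call
the remaining $n-1$ coordinates $x$ and $x'$. The last column is the absolute
value of
$\det\bigl(\begin{smallmatrix}0&\pa_{x'}\Gamma\\
\pa_x\Gamma&\pa_x\pa_{x'}\Gamma\end{smallmatrix}\bigr)$ on $\Gamma=0$, up to
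$O(a^{1/2})$.
\[
\begin{array}{lll}
 m'<c_1a,\ m<c_1a:&\text{freeze }V,\,U',&2^{n-2}(U-U')(V'-V),\\
 m'<c_1a\leq m:&\text{freeze }U,\,U',&2^{n-2}(U-U')^2,\\
 m<c_1a\leq m':&\text{freeze }V,\,V',&2^{n-2}(V'-V)^2.
\end{array}
\]
In each case the determinant is bounded below if $a_0$ is small. The frozen
kernel is then a Fourier integral operator of order $-1$, associated with a
local canonical graph. Its part with $|\tau|\sim\lambda$ has norm
$O(\lambda^{-1})$ on $L^2$ \cite[\S25.3]{Ho}, and norm $O(\lambda^{(n-2)/2})$
from $L^1$ to $L^\infty$. Its norm from $L^{q'}$ to $L^q$ is thus
$O(\lambda^{n\delta-1})$, which is summable over dyadic $\lambda$. The frozen
coordinates range over intervals of lengths $\les m/a$ and $\les m'/a$.
H\"older's inequality in these two variables gives \eqref{EqSlab}.

We turn to \eqref{EqNearTwo}. If $m'\geq c_1a$, then $a\sim m'$ and $k-k'$ is
bounded, and the claim follows from \eqref{EqEnergy}. If $m'<c_1a$, let $\chi'$
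and $\chi$ be fixed cutoffs to $\{|U|\les c_1,\ V\sim1\}$ and
$\{U\sim1,\ |V|\les1\}$. Then $|\pa_{V'}\Gamma|\gtrsim1$ in
\eqref{EqHadamard}, so
\begin{equation}\label{EqPi}
 \chi E_a\chi'=\chi E_a\chi'\,\Pi+R.
\end{equation}
Here $R$ is uniformly smoothing, and $\Pi$ is a Fourier multiplier of order $0$
whose symbol is supported where $|\xi|\les\langle\xi_V\rangle$. By the energy
estimate in the chart, $\|\chi E_aG\|_{H^j}$ is
$\les\sum_{i<j}\|\pa_V^iG\|_{L^2}$ for $j\geq1$, and $\les\|G\|_{H^{-1}}$ for
$j=0$. It remains to change coordinates, using
\[
 \pa_V=aU(\pa_v-B\pa_t),\qquad\pa_t=U\pa_U-V\pa_V,\qquad\pa_y=a^{-1/2}\pa_Y.
\]
Where $U\sim1$, the vector fields $a\pa$ are uniformly smooth in the chart. On
$\supp G$ we have $aU\sim m'$, so $\pa_V^i$ is controlled by the
$m'\pa$-derivatives of order $i$. There the vector fields $m'\pa$ also have
bounded coefficients and divergence in the chart, which handles $j=0$.
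\end{proof}

\subsection{Global estimates}

\begin{prop}\label{PropCells}
Let $0\leq l<\ell$ and $\eps>0$. Put $\mathfrak d(a)=a^{-\theta}$ for $a\leq1$
and $\mathfrak d(a)=a^{-l}$ for $a\geq1$. Then for $f$ supported in $J$,
\[
 \|E\chi_{Q'}f\|_{Q,q}\les(mm')^{1/q-\eps}\,\mathfrak d(a)\,\|f\|_{Q',q'}.
\]
\end{prop}
\begin{proof}
We may take $\eps$ small. We write $P'_{\Lambda'}$ for the projections
belonging to $Q'$, and $\wt P'_{\Lambda'}$ for slightly wider ones.

\emph{Step 1: $m'<m_0$ and $a\leq a_0$.} Consider
$T=P_\Lambda\chi_QE\wt\chi_{Q'}\wt P'_{\Lambda'}$, and put
$\Lambda_*=\max(1,m\Lambda'/a)$. By \eqref{EqNearTwo}, for every $N$,
\[
 \|T\|_{L^2\to L^2}\les(\Lambda')^{-1}\min(1,\Lambda_*/\Lambda)^N.
\]
Interpolate this, with weight $2\eps$, with \eqref{EqNearQ} for an exponent
slightly larger than $q$. We obtain, again for every $N$,
\[
 \|T\|_{L^{q'}\to L^q}\les(mm')^{1/q-\eps}a^{-\theta}(\Lambda')^{-2\eps}
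 \min(1,\Lambda_*/\Lambda)^N.
\]
For large $N$ we have
$\Omega_m(\Lambda)\min(1,\Lambda_*/\Lambda)^N\leq\Omega_m(\Lambda_*)$. Also
$\Omega_m(\Lambda_*)\les\Omega_{m'}(\Lambda')$, because $m,m'\les a$ and
\[
 \Omega_m(m\Lambda'/a)=(m/a)^{\gamma-1/q}(\Lambda')^\gamma
 \min\bigl((m/a)^2\Lambda',a^{-1}\bigr)^{1/q}.
\]
Summing over $\Lambda'$ proves the proposition in this case.

In the remaining cases $a\gtrsim1$, with constants depending on $a_0$ and
$m_0$. Put $w=E\chi_{Q'}f$ and $\mathfrak n=(m')^{1/q}\|f\|_{Q',q'}$. Note that
$\|\chi_{Q'}f\|_{L^1}\les\mathfrak n$. If $m'\geq m_0$, let $k_1=k'$. If
$m'<m_0$, choose $k_1$ so that $a_1=m'e^{k_1-k'}$ lies in
$[e^{-4}a_0,e^{-3}a_0)$; then the cells with $a>a_0$ have $k>k_1+3$.

\emph{Step 2: $k\leq k_1+T$, for any fixed $T$.} We claim that
\begin{equation}\label{EqMiddle}
 \|w\|_{W^{\gamma,q}}\les\mathfrak n
\end{equation}
near these cells; by \eqref{EqEmbed} this suffices. If $m'\geq m_0$, it follows
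from \eqref{EqStrich}, since $n\delta<1$.

Let $m'<m_0$, and use the chart \eqref{EqChart} at scale $a_1$. The function
$G=\wt\chi_{Q'}P'_{\Lambda'}(\chi_{Q'}f)$ is supported in $U\les m'$ and
satisfies
\[
 \|\pa_V^jG\|_{L^{q'}}\les(\Lambda')^j\,\Omega_{m'}(\Lambda')^{-1}\|f\|_{Q',q'}.
\]
Split $\Pi$ in \eqref{EqPi} into dyadic pieces $\Pi_\lambda$. For large
$\lambda$ we have $|\xi_V|\sim|\xi|\sim\lambda$ on their supports. Bernstein's
inequality in $U$, followed by H\"older's inequality, gives
\[
 \|\Pi_\lambda G\|_{L^{q'}}\les\min(1,m'\lambda)^{1/q}\min(1,\Lambda'/\lambda)^N\,
 \Omega_{m'}(\Lambda')^{-1}\|f\|_{Q',q'}.
\]
Since $\gamma-1+n\delta\geq\theta>0$, summation over $\lambda$ yields
\[
 \|\Pi G\|_{W^{\gamma-1+n\delta,q'}}\les(\Lambda')^{\gamma-1+n\delta}
 \frac{\min(1,m'\Lambda')^{1/q}}{\Omega_{m'}(\Lambda')}\|f\|_{Q',q'}
 =(\Lambda')^{n\delta-1}\,\mathfrak n.
\]
This is the point of the second factor in \eqref{EqWeight}. We sum over
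$\Lambda'$ and apply \eqref{EqPi} and \eqref{EqStrich} to obtain
$\|w\|_{H^{\gamma+n\delta/2}(|t-k_1|<1)}\les\mathfrak n$. Now fix a smooth
$\eta$ which is $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,\infty)$. Then
\begin{equation}\label{EqCut}
 \eta(t-k_1)w=E\bigl([L,\eta(t-k_1)]w\bigr),
\end{equation}
and another application of \eqref{EqStrich} gives \eqref{EqMiddle}.

\emph{Step 3: large $k$.} We claim that for a suitable $T_0$ and
$k_2=k_1+T_0$, every $C^N$ norm of $w$ on $\{|t-k_2|<1\}$, up to $\scri$, is
$\les\|\chi_{Q'}f\|_{L^1}$. It suffices to bound $E\delta_{z'}$ there for
$z'\in Q'\cap J$. The singularities of $E\delta_{z'}$ lie on the null geodesics
issuing from $z'$ \cite{DH}. If $m'\geq m_0$, these start in $v\geq m_0/2$. If
$m'<m_0$, then by \eqref{EqCut} only those matter which are still in $v\geq0$
when $t=k_1-1$. In the chart of Step~2 they are nearly straight lines from
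$\{U\ll1,\ V\sim1\}$ to $\{U\sim1,\ V\geq0\}$. So they pass through a point
with $U,V\gtrsim1$, that is, with $v\gtrsim a_0$ and $|t-k_1|\les1$. In both
cases Lemma~\ref{LemmaEscape} shows that they cross $\scri$ before $t=k_2-2$,
if $T_0$ is large.

The resulting bounds are uniform. Indeed, after translating $t$ by $k_1$, the
operators in the standard charts and in the chart of Step~2 depend smoothly on
$e^{-k_1}$ and $a_1$, up to $e^{-k_1}=0$. These parameters and $z'$ range over
compact sets, and the estimates for propagation of singularities are locally
uniform in such parameters. This proves the claim.

Finally, apply \eqref{EqCut} with $k_2$ in place of $k_1$, and use
Lemma~\ref{LemmaSmooth}. For $k\geq k_2+2$ we get
$\|w\|_{Q,q}\les m^{1/q-\eps}e^{-l(k-k_2)}\mathfrak n$, and $e^{k-k_2}\sim a$.
\end{proof}

\begin{thm}\label{ThmLinear}
Let $2<q<\frac{2n}{n-2}$, $\gamma\geq2/q$, $0\leq r<\ell$ and
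$\alpha<1-\max(r,\theta)$. Then for every $\eps>0$, the forward solution
operator $E\colon\cY^{r,\alpha}\to\cX^{r,\eps}$ is bounded.
\end{thm}
\begin{proof}
We may take $\eps$ small. Fix $l\in(r,\ell)$. Since $e^{r(k-k')}=(a/m')^r$,
Proposition~\ref{PropCells} gives
\[
 e^{rk}m^{\eps-1/q}\|Ef\|_{Q,q}\les\|f\|_{\cY^{r,\alpha}}
 \sum_{m'}(m')^{1-\alpha-r-\eps}\sum_{a\gtrsim m'}a^r\,\mathfrak d(a),
\]
where $a$ runs through a geometric progression. The inner sum is
$\les(m')^{-\eps}\max(1,(m')^{r-\theta})$. The outer sum then converges if
$1-\alpha-2\eps>\max(r,\theta)$.
\end{proof}

\section{Semilinear equations}\label{SecSemi}

\subsection{Multiplicative properties}

Put $\bar\gamma=\infty$ if $F$ is a polynomial, and
$\bar\gamma=\max(\frac32,p)$ otherwise. All functions are now real valued.

\begin{lemma}\label{LemmaLine}
Let $0<\gamma_1<\bar\gamma$. For $w$ supported in a fixed bounded interval,
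\[
 \|F(w)\|_{H^{\gamma_1}(\R)}\les\|w\|_{L^\infty}^{p-1}\|w\|_{H^{\gamma_1}(\R)}.
\]
\end{lemma}
\begin{proof}
For polynomials this is the Moser estimate, and for $\gamma_1<p$ it is
\cite[\S5.4.3, Theorem~1]{RS}. Let $1<\gamma_1<\frac32$. The theorem of
Bourdaud and Meyer \cite{BM}, see also \cite{Os}, states that
$\|w_+\|_{H^{\gamma_1}}\les\|w\|_{H^{\gamma_1}}$. If $\zeta\geq0$ is a cutoff
equal to $1$ on the interval, then
\[
 w_+^p=p(p-1)\int_0^{\|w\|_{L^\infty}}(w-c\zeta)_+\,c^{p-2}\,dc.
\]
In this range $\|w-c\zeta\|_{H^{\gamma_1}}\les\|w\|_{H^{\gamma_1}}$, which
proves the estimate for $w_+^p$. The same argument applies to $w_-^p$.
\end{proof}

Suppose $p\geq q-1$, and put
\[
 q_*=\frac{p-1}{2\delta}\geq q,\qquad\gamma_0=\frac nq-\frac{n-1}{q_*}.
\]
Since $\frac{p-1}{q_*}+\frac1q=\frac1{q'}$, H\"older's inequality gives
\begin{equation}\label{EqLip}
 \|F(w)-F(w')\|_{L^{q'}}\les
 \bigl(\|w\|_{L^{q_*}}+\|w'\|_{L^{q_*}}\bigr)^{p-1}\|w-w'\|_{L^q}.
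\end{equation}

\begin{prop}\label{PropNonlinear}
Suppose $\gamma_0<\gamma<\bar\gamma-1/q$. Then
\[
 \|\rho^{-\kappa}F(w)\|_{\cY^{pr-\kappa,\alpha}}\les\|w\|^p_{\cX^{r,\eps}},
 \qquad\alpha=\kappa+p\eps+(n-1)\frac{p+1-q}q.
\]
\end{prop}
\begin{proof}
Fix $\gamma_1\in(\gamma+1/q,\bar\gamma)$. We first prove the Besov space
estimate
\begin{equation}\label{EqTame}
 \|F(w)\|_{B^{\gamma_1}_{q',\infty}(\R^n)}\les
 \|w\|^{p-1}_{B^{\gamma_0}_{q,1}}\|w\|_{B^{\gamma_1}_{q,1}}.
\end{equation}
We localize to cubes of unit size. The $B_{q,1}$ norms of the localized pieces
are $q$-summable, and $q/p\leq q'$, so it suffices to treat $w$ supported in
one cube. The norm on the left is characterized by differences in the
coordinate directions. Write $x=(x_1,x')$, and let $\Delta_h^N$ be an $N$-th
difference in $x_1$, with $N>\gamma_1$ and $|h|\leq1$. Apply
Lemma~\ref{LemmaLine} on each line, using $q'<2$, and then H\"older's
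inequality in $x'$. This gives
\[
 \|\Delta^N_hF(w)\|_{L^{q'}}\les|h|^{\gamma_1}
 \|w\|^{p-1}_{L^{q_*}_{x'}L^\infty_{x_1}}\|w\|_{L^q_{x'}H^{\gamma_1}_{x_1}}.
\]
The first norm is $\les\|w\|_{B^{\gamma_0}_{q,1}}$ by Bernstein's inequality.
The second is $\les\|w\|_{B^{\gamma_1}_{q,1}}$ because $q>2$ and the support is
bounded. This proves \eqref{EqTame}.

Now suppose that $\|P_\Lambda w\|_{L^q}\leq A/\Omega_m(\Lambda)$ for the usual
Littlewood--Paley projections on $\R^n$. Since $\gamma>\gamma_0$, the norms of
$w$ and of $w_{\leq\Lambda}$ in $B^{\gamma_0}_{q,1}\subset L^{q_*}$ are
$\les A$. By the monotonicity properties of $\Omega_m$,
\[
 \|w-w_{\leq\Lambda}\|_{L^q}
 +\Lambda^{-\gamma_1}\|w_{\leq\Lambda}\|_{B^{\gamma_1}_{q,1}}
 \les A/\Omega_m(\Lambda).
\]
Apply \eqref{EqLip} to $F(w)-F(w_{\leq\Lambda})$ and \eqref{EqTame} to
$F(w_{\leq\Lambda})$. We get
$\|P_\Lambda F(w)\|_{L^{q'}}\les A^p/\Omega_m(\Lambda)$.

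Finally, for $w\in\cX^{r,\eps}$, apply this to $\wt\chi_Qw$ dilated by $m$. The
result is
\[
 \|F(w)\|_{Q,q'}\les m^{n/q'-np/q}
 \bigl(m^{1/q-\eps}e^{-rk}\|w\|_{\cX^{r,\eps}}\bigr)^p.
\]
Multiplication by $\rho^{-\kappa}$ contributes the factor
$m^{-\kappa}e^{\kappa k}$.
\end{proof}

\subsection{Semilinear equations with power non-linearity}

We assume that $p>p_c$ and that
\begin{equation}\label{EqRange}
 \bar\gamma+\frac{2(n-1)}{n(p-1)}>\frac{n-1}2-\frac1n.
\end{equation}
This is automatic for polynomials. It holds for $p\leq1+\frac4{n-3}$ because
$\bar\gamma\geq\frac32$. It holds for all $p$ if $n\leq8$, because
$\bar\gamma\geq p$ makes the left side at least $1+2\sqrt{2(n-1)/n}$.

We now choose the parameters so that Theorem~\ref{ThmLinear} and
Proposition~\ref{PropNonlinear} both apply, and so that $pr-\kappa\geq r$.

If $p<\frac{n+2}{n-2}$, that is, $\kappa>0$, we take $q=q_*=p+1$ and
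$\gamma=2/q$. Then $\gamma_0=1/q<\gamma$ and $\gamma+1/q<\frac32$. Also
$\theta=\frac{2-\kappa}{p+1}$ and $\alpha=\kappa+p\eps$. Each of the
inequalities
\[
 \theta<1-\kappa,\qquad\frac\kappa{p-1}<1-\kappa
\]
is equivalent to $p\kappa<p-1$, that is, to $p>p_S$. The inequality
$\frac\kappa{p-1}<\ell$ is equivalent to $p>1+\frac4{n-2+2\ell}$. So we may
take any
\begin{equation}\label{EqDecay}
 \frac\kappa{p-1}\leq r<\min(\ell,1-\kappa),
\end{equation}
and then any sufficiently small $\eps>0$.

If $p\geq\frac{n+2}{n-2}$, that is, $\kappa\leq0$, we take any $r\in[0,\ell)$.
As $q\nearrow q_c$ and $\eps\searrow0$, we have $\alpha\to\kappa/n\leq0$ and
$\theta\to1-\frac2n$, while
\[
 \gamma_0+\frac1q\to\frac{n-1}2-\frac1n-\frac{2(n-1)}{n(p-1)}.
\]
Thus for $q$ near $q_c$ and small $\eps$ we have $\alpha<1-\max(r,\theta)$, and
by \eqref{EqRange} we can choose
$\max(\gamma_0,2/q)<\gamma<\bar\gamma-1/q$.

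\begin{thm}\label{ThmExist}
Assume \textup{(H)}, $p>p_c$ and \eqref{EqRange}. Let $K\subset M^\circ$ be
compact, and choose the parameters as above. Then for small $R>0$ there is
$C>0$ such that, for all $f\in\rho^{(n+2)/2}\cY^{r,\alpha}$ of norm at most
$C$, equation \eqref{EqPDE} has a solution
\[
 u\in\rho^{(n-2)/2}\cX^{r,\eps}
\]
of norm at most $R$. It is the only solution in $L^{q_*}_\loc(M^\circ)$ with
support in $J$, and it depends continuously on $f$ in $L^q_\loc(M^\circ)$. In
particular, this applies to all $f$ supported in $K$ whose $C^N$ norm is small,
where $N>\gamma+1/q$.
\end{thm}
\begin{proof}
We solve \eqref{EqConj}. Let $\mathcal B$ be the closed ball of radius $R$ in
$\cX^{r,\eps}$, and put $\mathcal Tw=E(\wt f+\rho^{-\kappa}F(w))$. By
Theorem~\ref{ThmLinear} and Proposition~\ref{PropNonlinear},
\[
 \|\mathcal Tw\|_{\cX^{r,\eps}}\les\|\wt f\|_{\cY^{r,\alpha}}+R^p,
 \qquad w\in\mathcal B.
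\]
So $\mathcal T$ preserves $\mathcal B$ if $R$, and then $C$, are small. The
ball is convex, compact in $L^q_\loc(M^\circ)$, and bounded in
$L^{q_*}_\loc(M^\circ)$. Moreover, $E\colon L^{q'}_\loc\to L^q_\loc$ is
continuous on functions supported in $J$. By \eqref{EqLip}, $\mathcal T$ is
therefore continuous on $\mathcal B$ in the topology of $L^q_\loc$. The
Schauder--Tychonoff theorem gives a fixed point.

Let $w,w'\in L^{q_*}_\loc$ be two solutions supported in $J$, and let
$\mathsf T$ be a Cauchy temporal function. Suppose they agree for
$\mathsf T\leq c$, as they do for very negative $c$. On the compact slab
$J\cap\{c\leq\mathsf T\leq c+c'\}$, estimates \eqref{EqStrich} and
\eqref{EqLip} give $\|w-w'\|_{L^q}\leq\frac12\|w-w'\|_{L^q}$ once $c'$ is
small. Hence $w=w'$ everywhere. Continuous dependence follows from uniqueness
and the compactness of $\mathcal B$.
\end{proof}

\begin{rmk}
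The theorem says that $u=O(\rho^{(n-2)/2}(\rho/v)^rv^{-\eps})$ in the $L^q$
mean over each cell. If $\ell=1$, then \eqref{EqDecay} allows $r$ arbitrarily
close to $1-\kappa$. For $n=4$ this is $p-2$, the rate in John's pointwise
estimate \cite{Jo}.
\end{rmk}

\section{Non-existence of global solutions}\label{SecBlowup}

In this section $F(u)=|u|^p$. A \emph{global forward solution} is a
distributional solution $u\in L^p_\loc(M^\circ)$ of \eqref{EqPDE} supported in
the causal future $J$ of $\supp f$.

\begin{thm}\label{ThmBlowup}
Assume \textup{(H)}. There is a non-empty open set $D\subset M^\circ$ such
that, if $1<p\leq p_S$ and $f\in C_c^\infty(D)$ is non-negative and not
identically zero, then $\Box_gu=f+|u|^p$ has no global forward solution.
\end{thm}

The proof compares two bounds for
\[
 I(R)=\int_{1\leq R\rho\leq2}|w|^p,\qquad w=\rho^{-(n-2)/2}u.
\]
We fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$
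on $[2,\infty)$.

\begin{lemma}\label{LemmaBounds}
Let $p>1$, $f\in C_c^\infty(M^\circ)$, and let $u$ be a global forward
solution. Then $I(R)\les R^{-\kappa p'}$ for large $R$. There is a non-empty
open set $D$, independent of $p$, such that if $f$ is as in
Theorem~\ref{ThmBlowup}, then also $I(R)\gtrsim R^{-1}$ for large $R$.
\end{lemma}
\begin{proof}
Let $0\leq\zeta\in C_c^\infty((\frac12,4))$ equal $1$ on $[1,2]$, and put
$\varphi=\zeta(R\rho)^{2p'}$. Since $L$ is a b-differential operator,
$|L\varphi|\les\varphi^{1/p}$, and $\supp\varphi$ has bounded volume. Testing
\eqref{EqConj} against $\varphi$ gives
$R^\kappa\int|w|^p\varphi\les(\int|w|^p\varphi)^{1/p}$. This is the upper
bound.

For the lower bound we use the coordinates $(s,\rho,y)$ near $s=1$, $\rho=0$.
In them $\wh g$ is smooth and non-degenerate across $\scri=\{\rho=0\}$, with
$\wh G(d\rho,d\rho)=O(\rho^2)$, and with $\wh G(ds,d\rho)=-2$ on $\scri$. So
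the eikonal equation $\wh G(d\mathsf s,d\mathsf s)=0$ has a smooth solution
with $\mathsf s=s-1$ on $\scri$, defined for $|s-1|<\frac12$ and small
$|\rho|$. This function is non-decreasing along future causal curves.

Solving the transport equations from $\scri$ gives
$\Psi_0=\sum_{j=3}^Nb_j\mathsf s_-^j$, with $b_j$ smooth and $b_3>0$, such that
$L\Psi_0$ is a smooth multiple of $\mathsf s_-^N$. We remove this error near
$Z=\{\mathsf s=\rho=0\}$ by solving a backward problem in a globally hyperbolic
neighborhood of $Z$. For large $N$ the correction is $C^4$. It is supported in
$\mathsf s\leq0$, hence it is $O(\mathsf s_-^4)$. We obtain a $C^2$ solution
$\Psi$ of $L\Psi=0$ near $Z$ which vanishes for $\mathsf s\geq0$ and is
positive on
\[
 D=\{-\eta_1<\mathsf s<0,\ 0<\rho<\rho_1\},
\]
provided $\eta_1$ and $\rho_1$ are small.

A future causal curve starting in $D$ can leave $D$ only through
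$\mathsf s=0$. It cannot come back: by \eqref{EqCausal}, the value of $s$ can
drop only by $O(\rho_1)$ while the curve is in $|s-1|<\frac12$. Hence
$\Psi\chi(R\rho)$, extended by zero outside $D$, is an admissible test function
near $\supp w$. Since $[L,\chi(R\rho)]\Psi=O(R)$, for large $R$ we get
\[
 0<\int\wt f\,\Psi\leq\int w\,[L,\chi(R\rho)]\Psi
 \les R\int_{D\cap\{1\leq R\rho\leq2\}}|w|.
\]
The last region has volume $O(R^{-1})$, so H\"older's inequality gives the
lower bound.
\end{proof}

The critical case needs a positive solution on the whole cap. We put
$P_\nu=\wh L(i\nu)=\rho^\nu N(L)\rho^{-\nu}$.

\begin{lemma}\label{LemmaPositive}
For $0<\nu<1$ there is $\psi\in C^\infty(\ol{C_+})+v^\nu C^\infty(\ol{C_+})$,
positive on $\ol{C_+}$, with $P_\nu\psi=0$ on $C_+$.
\end{lemma}
\begin{proof}
For all $\nu>0$, the operator $P_\nu$ is real and elliptic on $C_+$, with
positive principal symbol. By \eqref{EqDual}, near $v=0$ it equals
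$-4(v\pa_v^2+(1-\nu)\pa_v)$ plus a second order operator in $v\pa_v$ and
$\pa_y$. With $\phi$ as in Lemma~\ref{LemmaTime}, the operator
$Q_\nu=e^{-\nu\phi}P_\nu e^{\nu\phi}$ has the same form, with $1+\nu$ in place
of $1-\nu$. Consequently, if $\varphi\in C^\infty(\ol{C_+})$ attains its
minimum at $x$, then
\begin{equation}\label{EqMin}
 Q_\nu\varphi(x)\leq(Q_\nu1)(x)\,\varphi(x).
\end{equation}
This includes the case $x\in S_+$, since $\pa_v\varphi\geq0$ there.

We solve $Q_\nu\varphi_\nu=1$ in Taylor series at $v=0$, and remove the error
using $\cR_{C_+}(i\nu)$, which has no poles for $\nu>0$. This gives
$\varphi_\nu\in C^\infty(\ol{C_+})$ depending continuously on $\nu>0$. By
\eqref{EqMin}, $\min\varphi_\nu$ never vanishes. It is positive for large
$\nu$, because $Q_\nu1=\nu^2\wh G(dt,dt)+O(\nu)>0$. Hence $\varphi_\nu>0$ for
all $\nu>0$.

For $0<\nu<1$ there is $\psi_0\in C^\infty(\ol{C_+})$ with $\psi_0=1$ on $S_+$
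and $P_\nu\psi_0\in\dot C^\infty$, again by Taylor series. Put
$\psi=\psi_0-\cR_{C_+}(i\nu)P_\nu\psi_0$. The quotient
$\psi/(e^{\nu\phi}\varphi_\nu)$ tends to $+\infty$ at $S_+$. If $\psi$ were not
positive, the quotient would have an interior minimum $-c\leq0$. Then
$\psi+ce^{\nu\phi}\varphi_\nu$ would be a non-negative supersolution with an
interior zero. By the strong maximum principle it would vanish on a component
of $C_+$. By non-trapping, every component meets $S_+$ in its closure, and
there the function equals $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBlowup}]
If $p<p_S$, then $\kappa p'>1$, and the two bounds of Lemma~\ref{LemmaBounds}
are incompatible. Let $p=p_S$. Then $I(R)\sim R^{-1}$, and $\nu:=1/p$ equals
$1-\kappa$. Choose $v$ as in Lemma~\ref{LemmaTime} for $K=\supp f$. Extend
$\psi$ from Lemma~\ref{LemmaPositive} to a collar neighborhood, independently
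of $\rho$, and put $\Phi=\rho^{-\nu}\psi$.

The operator $L-N(L)$ is $\rho$ times a b-differential operator. By
\eqref{EqDual}, the coefficient of $\pa_v^2$ in the latter is $O(\mu)$. Hence,
on $J$ and for small $\rho$,
\[
 |L\Phi|\les\rho^{1-\nu}v^{\nu-1},\qquad
 |[L,\chi(R\rho)]\Phi|\les\rho^{-\nu}v^{\nu-1}.
\]
Since $(1-\nu)p'=1$ and $v\geq\rho$ on $J$, H\"older's inequality gives
\[
 \int_{1\leq2^j\rho\leq2}|w|\,\rho^{-\nu}v^{\nu-1}
 \les\bigl(2^jI(2^j)\bigr)^{1/p}j^{1/p'}\les j^{1/p'}.
\]
Test \eqref{EqConj} against $\Phi\,\chi(2^j\rho)(1-\chi(2^{j_0}\rho))$, where
$j_0$ is large and fixed. As $\rho^{-\kappa}\Phi\sim\rho^{-1}$, the non-linear
term contributes at least
\[
 c\sum_{j_0<i<j}2^iI(2^i)\gtrsim j-j_0-1.
\]
The pairing of $w$ with $L$ applied to the test function is
$\les1+\sum_i2^{-i}i^{1/p'}+j^{1/p'}$. Letting $j\to\infty$ gives a
contradiction.
\end{proof}

We conclude by showing that resonances can raise the critical exponent.

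\begin{prop}\label{PropExample}
Let $n=4$. For every sufficiently small $l>0$ there is a metric satisfying
\textup{(H)}, conformal to the Minkowski metric $g_0$, for which the conclusion
of Theorem~\ref{ThmBlowup} holds for all $1<p<1+\frac2{1+l}$.
\end{prop}
\begin{proof}
Inside the forward light cone write $x^0=\mathsf r\cosh\xi$ and
$|x|=\mathsf r\sinh\xi$. Fix a non-zero $W\in C_c^\infty((0,1))$ with $W\geq0$.
Let $\chi_\nu$ solve
\[
 \chi_\nu''=(\nu^2-\beta W)\chi_\nu,\qquad\chi_\nu(0)=0,\quad\chi_\nu'(0)=1,
\]
and let $\beta_0$ be the least $\beta>0$ for which $\chi_0'(1)=0$. For
$0\leq\beta\leq\beta_0$ and $\nu\geq0$, Sturm comparison shows that
$\chi_\nu>0$ on $(0,\infty)$. The ratio $\chi_l'(1)/\chi_l(1)$ exceeds $l$ at
$\beta=0$ and is $O(l^2)$ at $\beta=\beta_0$. So we can fix
$\beta\in(0,\beta_0)$ such that $\chi_l$ is a multiple of $e^{l\xi}$ for
$\xi\geq1$.

Let $\Theta=c\,\chi_1(\xi)/\sinh\xi$. For $\xi\geq1$ this is an affine function
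of $x^0/|x|$, and we choose $c>0$ so that it equals $1$ on the light cone.
Extend $\Theta$ from a neighborhood of $\ol{C_+}$ to a positive smooth function
on $M$ which equals $1$ near $\ol{C_-}$, and put $g=\Theta^2g_0$. This is a
non-trapping Lorentzian scattering metric, with $\Theta^2v$ in place of $v$,
and $\drho$ is timelike near the caps. Inside the cone, for large $x^0$,
\[
 \Box_g=\Theta^{-3}(\Box_{g_0}-\beta\mathsf r^{-2}W)\,\Theta.
\]
So the resonances on $C_+$ are those of $-\Delta_{\mathbb H^3}-1-\beta W$.
Separate variables. Since $\beta<\beta_0$, there are no eigenvalues and no
resonance at $0$. There are no other real resonances, by the constancy of the
Wronskian. Thus (H) holds.

The function $\Phi=\Theta^{-1}\mathsf r^{l-1}\chi_l(\xi)/\sinh\xi$ solves
$\Box_g\Phi=0$ in the region $D$ inside the cone where $x^0$ is large. For
$\xi\geq1$, $\Theta\Phi$ is a multiple of $(x^0+|x|)^l/|x|$. Hence
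$\rho^{-1}\Phi$ is $\rho^{-l}$ times a positive function which is smooth on
$\ol D\subset M$. Let $f\geq0$ be supported in $D$, and test \eqref{EqConj}
against $\rho^{-1}\Phi\,\chi(R\rho)$. By the upper bound in
Lemma~\ref{LemmaBounds},
\[
 \int\wt f\,\rho^{-1}\Phi\les R^l\,I(R)^{1/p}\les R^{\,l-\kappa/(p-1)}.
\]
The right side tends to $0$ if $l<\frac\kappa{p-1}=\frac2{p-1}-1$, which forces
$f=0$.
\end{proof}

\end{document}
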